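\documentclass[prd,twocolumn,nofootinbib,notitlepage,10pt,aps]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{A Universal Linear AttrACTor in Palatini Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Data sets that include the Atacama Cosmology Telescope (ACT) are well fitted by the spectral index of linear inflation, $n_s\simeq 1-3/(2N)$. In Palatini gravity with a non-minimal coupling $A(\phi)R$ or an $\alpha R^2$ term, this value arises only for specially chosen potentials $V(\phi)$. We show that it becomes universal if the term linear in the curvature saturates, so that its slope drops by a factor $\omega\ll1$ at large $R$. As $\omega\to0$, any pair of functions for which $V$ and $V/A^2$ increase away from the vacuum gives $n_s=1-3/(2N)+O(\ln N/N^2)$ and $r\to0$. Quadratic and quartic potentials are included, and the inflaton can remain sub-Planckian. We treat the background without the slow-roll approximation and keep all higher-order kinetic terms. We prove that there are no ghost or gradient instabilities and that inflation ends, with an explicit bound on the duration of the exit. We also show that no other potential-independent $1/N$ law arises at high curvature in a Palatini $F(R)$ that is meromorphic at infinity.
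\end{abstract}

\maketitle

\section{Introduction}

An early phase of accelerated expansion accounts for the large-scale regularity of the Universe and for the origin of its structure \cite{Starobinsky,Guth,Linde,Albrecht}. Its models are tested mainly through the spectral index $n_s$ and the tensor-to-scalar ratio $r$ of the cosmic microwave background (CMB). Attractors are of particular interest, because their predictions do not depend on the unknown details of the inflaton potential.

The Atacama Cosmology Telescope (ACT), combined with Planck and DESI, gave $n_s=0.9743\pm0.0034$ \cite{ACT}. A later analysis including the South Pole Telescope finds $n_s=0.9682\pm0.0032$ and $r<0.034$ from the CMB alone, and $n_s=0.9728\pm0.0029$ when DESI is added \cite{Balkenhol}. The higher values are in tension with the universal attractor of metric gravity, $n_s\simeq1-2/N$ \cite{KLR}, where $N$ is the number of $e$-folds. They agree well with the tilt of linear inflation, $n_s\simeq1-3/(2N)$ \cite{Racioppi,KLR2}.

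Dioguardi and Karam \cite{DK} showed that Palatini gravity gives this tilt together with a small $r$ in two cases: a quadratic potential with a linear non-minimal coupling, and a linear potential with the $\alpha R^2$ term of Refs.~\cite{Enckell,Antoniadis}. In each class only one monomial has this tilt. The minimally coupled quadratic potential and the Higgs-like quartic model give $1-2/N$ and remain disfavored.

This dependence on the potential is typical of Palatini models. For $\xi$-attractors it was found in Ref.~\cite{Jarv} and recently established for a general coupling function \cite{DGR}. The fractional attractors of $F(R,X)$ gravity \cite{DR,DIR} and the polynomial $\xi$-attractors \cite{KL} fit the data, but their tilt depends on an exponent in the potential. Pole inflation \cite{Galante} removes this dependence by means of a singular kinetic term. The closest result to ours is of this kind. Ref.~\cite{Parity} obtains $n_s\simeq1-3/(2N)$, for any choice of the function that fixes the potential and the couplings, from a third-order pole in metric-affine gravity. That construction needs parity-odd operators and two exact relations among the couplings, and the kinetic term changes sign beyond the pole.

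In this letter we obtain a universal linear attractor in ordinary Palatini gravity, with a torsion-free connection and a canonical inflaton. The potential and the non-minimal coupling are independent functions, there is no pole, and the couplings have to satisfy only inequalities. The new ingredient is a gravitational action whose linear term saturates at high curvature. This confines slow roll to a short interval of field space, on which every potential is effectively linear. The use of a short interval is borrowed from pole inflation, and saturating functions of $R$ are familiar from dark energy \cite{HS,Tsujikawa}. Since Palatini $F(R)$ models can become singular before inflation ends \cite{DRT2}, we follow the exact dynamics through the exit.

Section~\ref{sec:Palatini} gives the Einstein frame equations, and Sec.~\ref{sec:model} defines the models and proves their stability. We derive the attractor in Sec.~\ref{sec:limit} and control the end of inflation in Sec.~\ref{sec:exit}. Section~\ref{sec:pred} contains the predictions and compares them with the data. Section~\ref{sec:unique} treats general $F(R)$, and Sec.~\ref{sec:concl} concludes.

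\section{Palatini Inflation}\label{sec:Palatini}

In Planck units, our starting point is
\be
S=\int\dd^4x\sqrt{-g}\left[\frac12F(\phi,R)-\frac12(\partial\phi)^2-V(\phi)\right],
\ee
where $R$ is built from an independent torsion-free connection. Subscripts $\phi$, $R$, $\zeta$ and $X$ denote partial derivatives. Following Ref.~\cite{DRT1}, we replace $F$ by $F(\phi,\zeta)+\Omega\,(R-\zeta)$, with $\Omega\equiv F_R(\phi,\zeta)$, and pass to the metric $\Omega g_{\mu\nu}$. The Lagrangian becomes $R/2+P$, where
\be\label{eq:P}
P=\frac{X}{\Omega}-\frac{2V+\zeta\Omega-F}{2\Omega^2}
\ee
and $X=-(\partial\phi)^2/2$ is formed with the new metric. For $F_{RR}\neq0$ the auxiliary field obeys
\be\label{eq:constraint}
V=G+\frac12\Omega X\,,\qquad G\equiv\frac14\left(2F-\zeta\Omega\right).
\ee
Eliminating $\zeta$ leaves a function $P(\phi,X)$ that contains all the higher-order kinetic terms. As \eqref{eq:P} is stationary in $\Omega$, we have
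\be
P_X=\frac1\Omega\,,\qquad P_\phi=-\frac{J}{\Omega^2}\,,\qquad J\equiv V_\phi-\frac12F_\phi\,.
\ee
Differentiating \eqref{eq:constraint} with respect to $X$ gives the sound speed,
\be\label{eq:cs}
c_s^2=\frac{P_X}{P_X+2XP_{XX}}=\frac{2G_\zeta+XF_{RR}}{2G_\zeta+3XF_{RR}}\,.
\ee

In a flat Friedmann universe the exact equations are
\begin{align}
&\rho=3H^2=\frac{\zeta+6X}{4\Omega}\,,\qquad
\frac{\dd}{\dd t}\frac{a^3\dot\phi}{\Omega}=-\frac{a^3J}{\Omega^2}\,,\label{eq:FRW}\\
&\epsilon\equiv-\frac{\dot H}{H^2}=\frac{X}{\Omega H^2}=\frac{12X}{\zeta+6X}\,.\label{eq:eps}
\end{align}
Thus $\zeta>0$ throughout inflation. A prime will denote $\dd/\dd\ln a$, and $N$ counts the $e$-folds left until $\epsilon$ first reaches $1$.

For the perturbations we use the standard result \cite{SL,GM,Wei}
\be\label{eq:spectrum}
A_s=\frac{H^2}{8\pi^2\epsilon c_s}\left(1-C\epsilon_2+\dots\right),\qquad r\simeq16\,\epsilon c_s\,,
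\ee
evaluated at $c_sk=aH$. Here $\epsilon_2=\epsilon'/\epsilon$ and $C=\gamma_E+\ln2-2\simeq-0.730$. The dots stand for terms of order $\epsilon$, $c_s'/c_s$, $\epsilon_2^2$ and $\epsilon_2'$.

\subsection{Saturating models}\label{sec:model}

The models we propose are
\begin{align}
F(\phi,R)&=A(\phi)\,L(R)+\alpha R^2\,,\label{eq:model}\\
L(R)&=\omega R+\mu^2\tanh(R/\mu^2)\,,\qquad 0<\omega\le1\,.\nonumber
\end{align}
For $|R|\ll\mu^2$ this is the action of Ref.~\cite{DK}, up to a factor $1+\omega$ in $A$. For $R\gg\mu^2$ and $A=1$ it tends to $\mu^2+\omega R+\alpha R^2$, a quadratic form of the kind studied in Refs.~\cite{DRT2,DR}.

We take $V$ and $A>0$ to be smooth, with a vacuum $V(0)=0$. The scale $\mu$ defines a threshold $\phi_c>0$ through
\be
V(\phi_c)=\tfrac12\mu^2A(\phi_c)\,.
\ee
On an interval $0<\phi\le\phi_+$, with $\phi_+>\phi_c$, we assume $V>0$ and
\begin{align}
&(\ln V)_\phi\ge\beta\,,\qquad \big(\ln (V/A^2)\big)_\phi\ge\beta\,,\label{eq:H1}\\
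&\alpha\mu^2\ge A/2\,,\label{eq:H2}
\end{align}
for some $\beta>0$. Condition \eqref{eq:H1} holds whenever $V$ and $V/A^2$ have positive slope and the zero of $V$ has finite order. In particular, it holds for every monomial model of Ref.~\cite{DK}. It implies that $V/A$ increases, so $\phi_c$ is unique and
\be
J_c\equiv A_c\,(V/A)_\phi\big|_{\phi_c}>0\,,\qquad A_c\equiv A(\phi_c)\,.
\ee

With $z=\zeta/\mu^2$, the model functions are
\begin{align}
\Omega&=2\alpha\zeta+f\,,\qquad f\equiv A\,(\omega+\sech^2z)\,,\nonumber\\
G&=\tfrac14A\mu^2\left(\omega z+2\tanh z-z\sech^2z\right),\label{eq:G}\\
G_\zeta&=\tfrac14f\,(1+\sigma)\,,\qquad \sigma\equiv-\zeta L_{RR}/L_R\ge0\,.\nonumber
\end{align}
Since $|L_{RR}|\le4/(3\sqrt3\mu^2)$, condition \eqref{eq:H2} gives $F_{RR}>0$ for all $\zeta$. For $X\ge0$, the sum $G+\Omega X/2$ therefore increases with $\zeta$ without bound. It is negative at the only zero of $\Omega$, which lies at $\zeta<0$. Hence \eqref{eq:constraint} has exactly one solution for all $V,X\ge0$, and on it
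\be\label{eq:healthy}
P_X>0\,,\qquad \tfrac13<c_s^2\le1\,.
\ee
There is no ghost, no gradient instability and no superluminal propagation.

Next we put the background equations in first-order form. For a field rolling towards the vacuum, define $y$ and $\kappa$ by
\be\label{eq:y}
\phi'=-2\sqrt f\,y\,,\qquad \kappa=f/\Omega\,.
\ee
During inflation $0<\kappa<1$, and \eqref{eq:FRW} and \eqref{eq:eps} give
\be\label{eq:id}
\epsilon=2\kappa y^2\,,\qquad 8\alpha\rho=\frac{1-\kappa}{1-\kappa y^2}\,.
\ee
So $y<1$ is equivalent to $\rho<1/(8\alpha)$. Because $\rho$ decreases, this speed limit persists once it holds, and we assume it from now on. Using $6X/\zeta=\epsilon/(2-\epsilon)$, the constraint reads
\be\label{eq:con2}
V=G+\frac{f\zeta y^2}{6(2-\epsilon)}\,.
\ee

Differentiating \eqref{eq:id}, with $\rho'=-2\epsilon\rho$, we find
\be\label{eq:yQ}
y'=\frac{1-y^2}{2y}\,Q-(2-\epsilon)\,y\,,
\ee
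where
\be
Q\equiv\frac{\kappa'}{\kappa(1-\kappa)}=\Big(\ln\frac f\zeta\Big)'=-(1+\sigma)\frac{\zeta'}{\zeta}+\frac{A_\phi}{A}\phi'\,.
\ee
To obtain $\zeta'$, we differentiate \eqref{eq:constraint} in the form $V=G+\Omega^3(\dot\phi/\Omega)^2/4$ and use the field equation:
\begin{align}
\Big(G_\zeta+\frac32XF_{RR}\Big)\zeta'={}&\frac32J\phi'+3\Omega X\nonumber\\
&+\frac{A_\phi}{4A}f\,(\zeta-6X)\,\phi'\,.
\end{align}
It follows that
\be\label{eq:Q}
\frac{Q}{2y}=q\Big[6\Lambda-\frac{2y}{2-\epsilon}\Big]-\frac{\sqrt fA_\phi}{A}\Big[1-q+\frac{q\,\epsilon}{2-\epsilon}\Big],
\ee
with
\be\label{eq:Lq}
\Lambda\equiv\frac{J}{\zeta\sqrt f}\,,\qquad
\frac1q\equiv1+\frac{3XF_{RR}}{2G_\zeta}=1+\frac{4\rho F_{RR}\,y^2}{1+\sigma}\,.
\ee
No approximation has been made so far.

We will measure the distance from the threshold by $w\equiv1-2V/(\mu^2A)$. During inflation, \eqref{eq:con2} gives $G\le V\le G+f\zeta/6$, and hence
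\be\label{eq:wbounds}
1-\tanh z-\omega z\le w\le\tau(z)-\tfrac12\omega z\,,
\ee
where $\tau(z)\equiv1-\tanh z+\tfrac12z\sech^2z$.

\subsection{The attractor limit}\label{sec:limit}

We now let $\omega\to0$ at fixed $V$, $A$, $\alpha$ and $\mu$, and magnify the region above the threshold:
\be
\phi=\phi_c+\sqrt{\omega A_c}\;x\,.
\ee
For $x$ in a compact subset of $(0,\infty)$, \eqref{eq:wbounds} shows that $z$ is of order $\omega^{-1/2}$. All terms containing $\sech^2z$ or $1-\tanh z$ are then exponentially small. Up to relative corrections $O(\sqrt\omega)$, the constraint \eqref{eq:con2} gives
\be\label{eq:zeta}
\zeta=\frac{12J_c\,x}{\sqrt{\omega A_c}\,(3+y^2)}\,.
\ee
Consequently $\kappa$ and $\epsilon$ are $O(\omega^{3/2})$, while
\be
8\alpha\rho\to1\,,\qquad q\to\frac1{1+y^2}\,,\qquad\Lambda\to\frac{3+y^2}{12x}\,.
\ee
The term with $A_\phi$ in \eqref{eq:Q} is $O(\sqrt\omega)$. The equations of motion thus converge, together with their derivatives in $x$ and $y$, to
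\be\label{eq:limit}
x'=-2y\,,\qquad y'=\frac{3+y^2}{1+y^2}\left(\frac{1-y^2}{2x}-y\right).
\ee
This system contains no parameter and no trace of $V$ or $A$. Exact solutions converge to its solutions on every compact interval of $x>0$, provided that the initial data converge.

The strip
\be\label{eq:strip}
\frac{1}{2\sqrt{x^2+7/6}}\le y\le\sqrt{1+x^2}-x
\ee
is invariant under the forward flow of \eqref{eq:limit}. On the upper curve $y'=0$, whereas the curve itself rises as $x$ decreases. On the lower curve, put $u=4y^2\le6/7$. The curve rises at the rate $yu\sqrt{1-7u/6}$, while
\begin{align}
y'&=y\,\frac{12+u}{4+u}\left(\frac{1-u/4}{\sqrt{1-7u/6}}-1\right)\nonumber\\
&\ge y\,\frac{12+u}{4+u}\left(\frac u3+\frac{u^2}4\right)\ge yu\,.
\end{align}
Here we used $(1-s)^{-1/2}\ge1+s/2+3s^2/8$.

Taking starting points in the strip with $x\to\infty$, we obtain by compactness an orbit that lies in the strip for all $x>0$. In the variables $(1/x,y)$ the origin is a fixed point of \eqref{eq:limit} with eigenvalues $0$ and $-3$, and this orbit is a branch of its center manifold \cite{Carr}. Nearby solutions at large $x$ approach it as $a^{-3}$, so it is the inflationary attractor, and we take the initial data on it. Substitution in \eqref{eq:limit} gives
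\be\label{eq:series}
y=\frac1{2x}-\frac7{24x^3}+O(x^{-5})\,.
\ee
The attractor reaches $x=0$ after $N_0(x)=\int_0^x\dd x/(2y)$ $e$-folds. Integrating \eqref{eq:strip} yields
\be\label{eq:N0}
\frac14\arsinh x\le N_0-\frac{x^2}2\le\frac7{24}+\frac7{12}\arsinh x\,.
\ee

In the same limit $H^2=1/(24\alpha)$, and \eqref{eq:cs}, \eqref{eq:id} and \eqref{eq:zeta} give
\be\label{eq:epslim}
\epsilon=\frac{(\omega A_c)^{3/2}}{12\alpha J_c}\,\frac{y^2(3+y^2)}{x}\,,\qquad c_s^2=\frac{3+y^2}{3(1+y^2)}\,.
\ee
On the attractor, therefore,
\be
\ln(\epsilon c_s)=\text{const}-3\ln x-\frac7{6x^2}+O(x^{-4})\,,
\ee
with $\epsilon_2'\simeq6/x^4$ and $c_s'/c_s=O(x^{-4})$. Equation \eqref{eq:spectrum} then gives
\begin{align}
1-n_s&=(\ln\epsilon c_s)'+C\epsilon_2'+O(x^{-6})\nonumber\\
&=\frac3{x^2}-\Big(\frac{49}{12}-6C\Big)\frac1{x^4}+O(x^{-6})\,.\label{eq:nsx}
\end{align}

\subsection{The end of inflation}\label{sec:exit}

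At $x=0$ the parameter $\epsilon$ is still tiny, so inflation continues below the threshold. This stage depends on $V$ and $A$. It would spoil the universality of $n_s(N)$ if its duration grew as $\omega\to0$, and we now prove that it does not.

Fix a small $x_1>0$ and follow the exact solution from $x=x_1$ for as long as $\epsilon<1$. Since $z>0$, we have $F_{RR}\le2\alpha$, and \eqref{eq:Lq} gives $1/(1+y^2)\le q\le1$. The last bracket in \eqref{eq:Q} then lies between $0$ and $3y^2$.

Next we bound $\Lambda$. From $z\sech^2z\le\tanh z$ we get $V\ge G\ge AL/4$. Together with \eqref{eq:H1}, this shows that
\be
J=V_\phi-\tfrac12A_\phi L\ge\beta V
\ee
for either sign of $A_\phi$. The same bound, with $z\le\sinh z$ and $z/\tanh z\le1+z$, gives
\be
\zeta\sqrt f\le\frac{4V}{\sqrt A}\left[1+\sqrt\omega\,(1+z)\right].
\ee
The upper bound in \eqref{eq:wbounds} reads $\omega z\le2\tau(z)-2w$, and $-w\le K x_1\sqrt\omega$ for some constant $K$. Either $z\le\omega^{-1/4}$, or $\tau(z)$ is exponentially small. In both cases $\sqrt\omega\,z\le2Kx_1+o(1)$, so that
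\be\label{eq:Lambda}
\Lambda\ge\frac{\beta\sqrt{A_{\min}}}{4\,[1+2Kx_1+o(1)]}\,.
\ee

Equations \eqref{eq:yQ} and \eqref{eq:Q} now imply
\be\label{eq:barrier}
y'\ge6\Lambda\,\frac{1-y^2}{1+y^2}-(4+3b)\,y\,,\quad b\equiv\max\frac{\sqrt2\,|A_\phi|}{\sqrt A}\,.
\ee
The field therefore cannot stall, because $y$ increases whenever it is below the zero of the right-hand side. Let $y_b\in(0,1)$ solve
\be\label{eq:yb}
\frac32\beta\sqrt{A_{\min}}\;\frac{1-y_b^2}{1+y_b^2}=(4+3b)\,y_b\,.
\ee
For small $x_1$ and $\omega$, the strip \eqref{eq:strip} gives $y(x_1)>0.46$. Throughout the exit we then have
\be
y\ge y_0\equiv\min\{0.46,\,y_b\}\,,
\ee
up to an error that vanishes when $\omega\to0$ and then $x_1\to0$. In this limit $\beta$, $b$ and $A_{\min}$ may be computed on $(0,\phi_c]$.

It remains to bound $f$ from below. Above the threshold we use $f\ge\omega A$. Below it we use\footnote{The inequality $\tau\le\sech^{4/3}z$ is equivalent to $(1+z+e^{-2z})/2\le\cosh^{2/3}z$. For $0\le z\le3/4$ the left side is at most $1$, by convexity. For $z\ge3/4$ its slope is below $1/2$, and the slope of the right side is above $1/2$.}
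\be\label{eq:fw}
w\le\tau(z)\le\sech^{4/3}z\,,
\ee
which gives $f\ge Aw^{3/2}$. The field cannot reach $\phi=0$ while inflating, since $V\ge G>0$ for $\zeta>0$. By \eqref{eq:y}, inflation must therefore end within $(x_1+I)/(2y_0)$ $e$-folds, up to the same vanishing error, where
\be
I\equiv\int_0^{\phi_c}\frac{\dd\phi}{\sqrt A\;w^{3/4}}\,.
\ee
The integral converges because $w$ has a simple zero at $\phi_c$. Sending $\omega\to0$ and then $x_1\to0$, we conclude that
\be\label{eq:Nex}
N=N_0(x)+N_{\rm ex}\,,\qquad 0\le N_{\rm ex}\le\frac{I}{2y_0}\,,
\ee
up to terms that vanish with $\omega$.

Finally, the inflaton cannot climb back to the threshold. For $w\le1/10$ and small $\omega$, \eqref{eq:wbounds} gives $z>1.4$. Condition \eqref{eq:H2} then gives $\kappa<1/2$, so $\epsilon<1$. The field thus crosses the interval $1/20\le w\le1/10$ while still inflating. There $z$ is bounded by \eqref{eq:fw}, so $\epsilon$ and the crossing time are bounded below independently of $\omega$. Hence $\rho$ falls a fixed fraction below $1/(8\alpha)$. At $\phi_c$, on the other hand, $\rho$ is at least its value at $X=0$, since $\rho_X=P_X/c_s^2>0$. That value is $(1-\kappa)/(8\alpha)$, which tends to $1/(8\alpha)$ as $\omega\to0$.

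The subsequent oscillations may contain short accelerating episodes, as in Palatini $R^2$ models \cite{KTV}. We count them as part of reheating.

\subsection{Predictions}\label{sec:pred}

Combining \eqref{eq:nsx} and \eqref{eq:Nex}, we arrive at our main result. For all $V$ and $A$ satisfying \eqref{eq:H1} and \eqref{eq:H2}, and for $\omega\to0$,
\be\label{eq:main}
n_s=1-\frac{3}{2\,(N-N_{\rm ex}-\nu)}+O(N^{-3})\,.
\ee
Here $\nu\equiv N_0-x^2/2-(49/72-C)$ is model independent. By \eqref{eq:N0} it is $O(\ln N)$, and $|\nu|<0.7$ for $9\le x\le11$, which is the observable range. The potential and the coupling enter only through the bounded shift $N_{\rm ex}$. In particular,
\be
n_s=1-\frac3{2N}+O\!\left(\frac{\ln N}{N^2}\right).
\ee
At leading order in $1/N$, \eqref{eq:epslim} also gives
\be\label{eq:Asr}
A_s\simeq\frac{J_c}{12\pi^2}\left(\frac{2N}{\omega A_c}\right)^{3/2},\qquad
r\simeq\frac1{\alpha J_c}\left(\frac{\omega A_c}{2N}\right)^{3/2}.
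\ee
A common rescaling of $V$, $\mu^2$ and $1/\alpha$ changes $A_s$ but leaves $N$, $n_s$ and $r$ untouched. We use it to set $A_s=2.1\times10^{-9}$ \cite{Planck}. The ratio $r\simeq1/(12\pi^2\alpha A_s)$ has its usual form \cite{Enckell} and vanishes as $\omega^{3/2}$. The observable scales leave the horizon at $\phi-\phi_c\simeq\sqrt{2\omega A_cN}$, so the inflaton stays sub-Planckian for $\phi_c<1$ and small $\omega$.

As an example, take $A=1$ and $V=\lambda_k\phi^k$ with $k\ge2$. Then $b=0$ and $\beta=k/\phi_c$, and \eqref{eq:yb} gives $y_0=0.46$ whenever $\phi_c\le k/2$. Since $w\ge1-\phi^2/\phi_c^2$, we have $I\le\frac12B(\frac12,\frac14)\,\phi_c\simeq2.62\,\phi_c$, and
\be
N_{\rm ex}<3\phi_c\,.
\ee

The approach to the limit can be estimated at leading order in slow roll. Dropping $X$ and the acceleration in \eqref{eq:constraint}, \eqref{eq:FRW} and \eqref{eq:spectrum}, one has for any $F(R)$ \cite{DRT1}
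\be\label{eq:SR}
G=V\,,\qquad \frac{\dd N}{\dd\phi}=\frac{\zeta}{4V_\phi}\,,\qquad A_s=\frac{\zeta^3}{768\pi^2V_\phi^2}\,.
\ee
In our model $\zeta=4(V-\mu^2/2)/\omega$ above the threshold. In terms of $D\equiv(V-\mu^2/2)/V_\phi$, this gives
\be
\omega N=\int_{\phi_c}^{\phi}D\,\dd\phi\,,\qquad 1-n_s=\omega\,\frac{1+2D_\phi}{D^2}\,.
\ee
Expanding $D=\Delta+d_2\Delta^2+d_3\Delta^3+\dots$ in $\Delta=\phi-\phi_c$, we find
\be
N(1-n_s)=\frac32\left[1+\Big(\frac{d_3}2-\frac{d_2^2}9\Big)\Delta^2+O(\Delta^3)\right].
\ee
The correction of order $\sqrt\omega$ cancels for every potential. For a monomial, $d_2=-(k-1)/(2\phi_c)$ and $d_3=(k^2-1)/(6\phi_c^2)$, so the shift is
\be\label{eq:shift}
\delta n_s\simeq-\frac{(k-1)(k+2)}6\,\frac{\omega}{\phi_c^2}\,.
\ee

Consider now $\phi_c=0.3$, $\omega=10^{-5}$ and $\alpha\mu^2=1$. For $N=50$, horizon exit occurs at $\phi\simeq0.33$. The quadratic potential then has $\lambda_2\simeq1.3\times10^{-17}$, $\alpha\simeq4\times10^{17}$ and $r\simeq10^{-11}$. The quartic one has $\lambda_4\simeq7\times10^{-17}$, $\alpha\simeq8\times10^{17}$ and $r\simeq5\times10^{-12}$. In both cases $N_{\rm ex}<0.9$ and the shift \eqref{eq:shift} is below $4\times10^{-4}$, so that
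\begin{align}
&0.969\lesssim n_s\lesssim0.970\qquad(N=50)\,,\nonumber\\
&0.974\lesssim n_s\lesssim0.975\qquad(N=60)\,.
\end{align}
The whole range lies within $1.5\sigma$ of the CMB+DESI value of Ref.~\cite{Balkenhol}. At this energy scale the standard matching relation \cite{Planck} gives $N\simeq50$ for prompt reheating, where the prediction is also within $1\sigma$ of the CMB-only value. For comparison, the quadratic $R^2$ model and the Higgs-like model of Ref.~\cite{DK} give $n_s\simeq0.960$ at $N=50$.

\subsection{General $F(R)$ models}\label{sec:unique}

We finally ask whether another $F(R)$ could give a different potential-independent tilt. We consider a minimally coupled inflaton at leading order in slow roll. A universal prediction must hold in particular for $V=V_0+\lambda_1\phi$, with any slope $\lambda_1$. For these potentials \eqref{eq:SR} gives $\dd N=\zeta G_\zeta\,\dd\zeta/(4\lambda_1^2)$, and therefore
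\be\label{eq:run}
1-n_s=\frac{12\lambda_1^2}{\zeta^2G_\zeta}\,,\qquad
\frac{\dd}{\dd N}\,\frac3{1-n_s}=1+p(\zeta)\,,
\ee
where $p\equiv1+\zeta G_{\zeta\zeta}/G_\zeta$. A red tilt requires $G_\zeta>0$.

Suppose that the curve $n_s(N)$ is independent of $\lambda_1$, up to a shift of $N$. The left side of the second equation is then a fixed function of $n_s$. By the first equation, a given $n_s$ can be placed at any $\zeta$ by changing $\lambda_1$. Hence $p$ is constant over the range of curvatures considered, and the only possible universal $1/N$ laws are
\be
n_s=1-\frac3{(1+p)N}\,,\qquad G_\zeta\propto\zeta^{p-1}\,,\qquad p>-1\,.
\ee
For $N=55$, the CMB+DESI measurement corresponds to $p=1.0\pm0.2$.

Now let $F$ be meromorphic at infinity, with $F=\sum_{j\le j_0}c_jR^j$ at large $R$. Then $4G_\zeta=\sum_j j(2-j)\,c_j\zeta^{j-1}$, so at high curvature $p$ tends to an integer other than $0$ and $2$. If $p\ge3$, the condition $G_\zeta>0$ forces $c_p<0$, and $\Omega$ becomes negative. Values $p\le-1$ give no $1/N$ law. Only $p=1$ remains, which is the linear attractor.

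\section{Conclusions}\label{sec:concl}

Current data favor a spectral index close to $1-3/(2N)$. Ref.~\cite{DK} obtained this value in Palatini gravity for two particular models. We have shown that a saturating linear term makes it the prediction of any potential and non-minimal coupling that satisfy the inequalities \eqref{eq:H1} and \eqref{eq:H2}. Quadratic and quartic inflation then fit the data with sub-Planckian field values. The theory is free of ghost and gradient instabilities, and the exact equations lead out of inflation in a bounded number of $e$-folds.

The linear attractor is also the only universal $1/N$ law that a meromorphic Palatini $F(R)$ can produce at high curvature. Since our action is parity even, a measurement of this tilt would not by itself select the parity-odd sector required within the class of Ref.~\cite{Parity}.

The mechanism rests on the hierarchy $\omega\ll\phi_c^2/N$ and on a field-independent $\alpha$. We have assumed both, and we have not studied their radiative stability or the details of reheating. In the sub-Planckian regime $r$ lies far below any planned sensitivity, so a detection of primordial tensor modes would exclude that regime.

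\end{document}
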